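\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{vt}{Theorem VT}

\title{Finite-Sample Valid and Efficient Inference for Neyman's Null\\
under Unequal Assignment Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized experiments with binary outcomes are usually meant to test Neyman's null of no
average effect, but standard tests of this null are justified only asymptotically.
Sudijono, Dobriban and Tchetgen Tchetgen recently proved that the Fisher randomization test is valid
for it in three balanced designs. For general exchangeable designs they bounded the size by
twice the level, and asked whether the factor two can be reduced. We show that over this class it
cannot, at any treatment probability. We then give a test that needs no such factor when units are
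assigned independently. Every unit may have its own assignment probability and its own prediction
from an arbitrary prespecified working model. The test applies Gaffke's statistic to the augmented
inverse probability weighted scores. It is valid for every sample size and every table of potential
outcomes, at all one-sided levels up to $1/(3e)\approx0.12$. Its $p$-value is within an explicit
$O(n^{-1/2})$ distance of the Wald $p$-value under overlap, so it is efficient when the working
model is correct. The proof pairs units that treatment helps with units that it harms, and shows
that cancelling their scores cannot raise a small $p$-value. A related construction gives
confidence intervals for the sample average treatment effect at every confidence level.
\end{abstract}

\section{Introduction}
In design-based inference the potential outcomes of the units in an experiment are fixed, and the
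assignment of treatment is the only source of randomness \citep{neyman}. Fisher's sharp null says
that treatment changes no outcome. Neyman's weak null says only that the effects average to zero.
For a binary outcome, it allows treatment to help many units, provided that it harms as many.

Several features make the weak null hard to test in finite samples. First, it does not determine
the missing potential outcomes, so it does not determine a randomization distribution. Second,
assignment probabilities are often unequal and vary between units, which removes the symmetry of a
balanced design and can make normal approximations poor. Third, efficiency requires covariate
adjustment, after which the units are no longer interchangeable. Finally, the individual
contributions to an estimator have unknown, unequal means, and the null constrains only their sum.

Studentized and prepivoted randomization tests control the level under the weak null
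asymptotically \citep{wuding,cohenfogarty}. Finite-sample validity can be obtained by maximizing a
$p$-value over the tables of potential outcomes in the null \citep{rigdon}. Fast versions are known
for unadjusted statistics in designs that treat the units symmetrically \citep{aronow,zhang}.
Concentration inequalities apply more widely, but exponential bounds use $\sqrt{2\log(1/\alpha)}$
in place of the normal quantile. The closest earlier work is \citet{sdt}, which also reviews these
approaches. They prove that the unadjusted randomization test is valid for the weak null under
balanced complete randomization, balanced Bernoulli assignment and matched pairs. For any
exchangeable design they prove that its one-sided size is at most $2\alpha$. They expect that $2$
can be replaced by a smaller constant depending on the treatment probability, and leave that
constant open.

A separate line of work concerns the mean of a nonnegative variable. \citet{gaffke} proposed a
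test based on Dirichlet weights, \citet{vt} proved it valid, and \citet{ming} established its
asymptotic efficiency. The validity theorem requires every observation to satisfy the null
individually. It therefore does not cover Neyman's null, under which every unit helped by treatment
contributes a positive mean.

In this paper, we remove that obstacle for binary outcomes. When the treatment indicator is centered
at its known probability, the score of a unit with a nonzero effect always has the sign of that
effect, whatever prediction in $[0,1]$ is subtracted from the outcome. We use this to prove that
Gaffke's test, applied to these scores, is valid for the weak null under any independent assignment
(Theorem~\ref{thm:valid}). The test agrees to first order with the augmented inverse probability
weighted Wald test (Theorem~\ref{thm:wald}). To our knowledge, no earlier test of the weak null has
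both properties with unit-specific probabilities and covariate adjustment. We also construct
confidence intervals (Theorem~\ref{thm:ci}), and show that the factor two of \citet{sdt} is optimal
over exchangeable designs (Theorem~\ref{thm:two}).

We illustrate the test with exact calculations in Section~\ref{sec:num}, and list the cases that
remain open in Section~\ref{sec:disc}. All proofs are in the Supplementary Materials.

\section{Method}
\subsection{Causal Model and Centered Scores}
Consider $n$ units with fixed potential outcomes $Y_i(0),Y_i(1)\in\{0,1\}$ and effects
$\tau_i=Y_i(1)-Y_i(0)$. We call unit $i$ \emph{helped} if $\tau_i=1$ and \emph{harmed} if
$\tau_i=-1$. The treatment indicators $A_1,\dots,A_n$ are independent, with known probabilities
$\pi_i=P(A_i=1)\in(0,1)$, and we observe $Y_i=Y_i(A_i)$. Write $\Delta_0=\sum_i\tau_i$, so that
$\Delta_0/n$ is the sample average treatment effect. The hypothesis of interest is
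\begin{align}
H_0:\ \Delta_0\le0. \label{null}
\end{align}

Let $m_i\in[0,1]$ be a working prediction for unit $i$. It may be any function of baseline
covariates and external data, but may not depend on the assignment. Define the scores and their
bound by
\begin{align}
\psi_i=\frac{(A_i-\pi_i)(Y_i-m_i)}{\pi_i(1-\pi_i)},\qquad
B=\max_{i}\frac{\max(m_i,1-m_i)}{\min(\pi_i,1-\pi_i)}. \label{score}
\end{align}
Then $|\psi_i|\le B$ and $B\ge1$. The choice $m_i=0$ gives the Horvitz--Thompson score, and
$m_i=1/2$ gives the centered Horvitz--Thompson score used by \citet{sdt}. Given arm-specific
predictions $\mu_{i0},\mu_{i1}\in[0,1]$, the choice
\begin{align}
m_i=(1-\pi_i)\mu_{i1}+\pi_i\mu_{i0} \label{aipw}
\end{align}
gives the augmented inverse probability weighted score of \citet{robins}.

For every choice of $m_i$,
\begin{align}
E(\psi_i)=\tau_i,\qquad \psi_i\ge0\ \text{ if }\tau_i=1,\qquad \psi_i\le0\ \text{ if }\tau_i=-1.
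\label{sign}
\end{align}
The first property holds because $A_i-\pi_i$ has mean zero, so the prediction drops out of the
expectation. For the second, a helped unit has $Y_i=A_i$, and $(A_i-\pi_i)(A_i-m_i)\ge0$ for both
values of $A_i$. For the third, a harmed unit has $Y_i=1-A_i$, and $(A_i-\pi_i)(1-A_i-m_i)\le0$.
The validity results use only independence, the bound $B$ and \eqref{sign}.

\subsection{Finite-Sample Theory and Testing}
Let $E_0,E_1,\dots$ be independent standard exponential variables. For a fixed real vector
$c=(c_1,\dots,c_r)$, define
\begin{align}
K(c)=P\Big(\sum_{i=1}^r c_iE_i\le BE_0\Big). \label{K}
\end{align}
This is Gaffke's statistic for the values $1+c_i/B$. It is symmetric in the entries of $c$,
nonincreasing in each, and unaffected by zero entries. We use $K(\psi)$ as a $p$-value, where
$\psi=(\psi_1,\dots,\psi_n)$ and the probability in \eqref{K} is over the exponential variables
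only. Put $\alpha_0=1/(3e)=0.1226\ldots$

\begin{thm}\label{thm:valid}
For every $n$, all probabilities $\pi_i\in(0,1)$, all predictions $m_i\in[0,1]$, and all binary
potential outcomes satisfying \eqref{null},
\[
P\{K(\psi)\le\alpha\}\le\alpha\qquad\text{for every }\alpha\le\alpha_0 .
\]
\end{thm}

Applying the theorem to the outcomes $1-Y_i$ and predictions $1-m_i$ shows that $K(-\psi)$ is valid
for $\Delta_0\ge0$. Hence $2\min\{K(\psi),K(-\psi)\}$ is valid for $\Delta_0=0$ at two-sided levels
up to $2\alpha_0$.

The proof compares $K(\psi)$ with a $p$-value that needs the unobserved effects. Under
\eqref{null}, each helped unit can be paired with a distinct harmed unit. Replacing the two scores
in a pair by their sum produces independent variables with nonpositive means, to which the theorem
of \citet{vt} applies. By \eqref{sign}, the two scores never have the same strict sign, whatever
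the assignment. Adding them therefore preserves the mean of $\sum_i\psi_iE_i$ and does not increase
its variance. The main step is to show that this cannot increase $K$ once $K\le\alpha_0$. The
analyst never needs to know the pairing.

Some argument of this kind is needed, because Gaffke's test is not valid in general when only an
average of means is bounded. For example, let one of $n\ge2$ nonnegative variables equal $n/\alpha$
with probability $\alpha$, and let all other values be zero. The average mean is one, but with
probability $\alpha$ Gaffke's $p$-value equals $1-(1-\alpha/n)^n<\alpha$.

Some restriction on the level is also needed. When $\pi_i=m_i=1/2$ for all $i$, the scores are
$\pm1$ and $K(\psi)=P\{\operatorname{Bin}(n,1/2)\ge x\}$, where $x$ counts the positive scores. This
is the randomization test that \citet{sdt} prove valid for balanced Bernoulli designs, and under
the sharp null its size equals each attainable level. If half of the units are helped and half are
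harmed, then $x=n/2$ always and $K(\psi)\to1/2$. So Theorem~\ref{thm:valid} cannot hold at any level
in $(1/2,1)$.

The next result shows that validity has no first-order cost. Write $S=\sum_i\psi_i$ and
$V=\sum_i\psi_i^2$, and let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:wald}
For every $\psi\in[-B,B]^n$ with $V>0$,
\[
\big|K(\psi)-\Phi(-S/\sqrt V)\big|\le \frac{2B}{\sqrt V}.
\]
\end{thm}

Here $\Phi(-S/\sqrt V)$ is the Wald $p$-value with the usual conservative variance estimate,
evaluated under the null. If the $\pi_i$ are bounded away from $0$ and $1$ and $V$ is of order $n$,
the two $p$-values differ by $O(n^{-1/2})$. Suppose further that the units are sampled from a
population and that \eqref{aipw} uses the true conditional means. Then $\psi_i$ minus the population
effect is the efficient influence function \citep{hahn}, and the test has the local power of the
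efficient Wald test. A misspecified working model can reduce power, but cannot affect validity.

No simulation is needed to compute $K$. Let $h_1,\dots,h_r$ be the positive scores, and let
$l_1,\dots,l_s$ consist of $B$ and the absolute values of the negative scores. By the lack of memory
of the exponential distribution, $K(\psi)=Q(r,s)$, where
\[
Q(i,j)=\frac{l_j\,Q(i-1,j)+h_i\,Q(i,j-1)}{h_i+l_j},\qquad Q(0,j)=1,\quad Q(i,0)=0
\qquad(i,j\ge1).
\]
This is the recursion of \citet{varsi}, and takes $O(n^2)$ operations.

\subsection{Inference for the Average Effect}
If $\Delta_0>0$, some helped units are left without a partner. Subtracting one from their scores
would restore a zero mean, but we do not know which units they are. We subtract where it spreads the
scores out the most.

For an integer $\Delta$, define a shifted vector $\psi^\Delta$ as follows, breaking ties by index.
For $\Delta\ge0$, subtract one from each of the $\Delta$ smallest nonnegative scores. For
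$\Delta<0$, add one to each of the $|\Delta|$ largest nonpositive scores. Call $\Delta$
\emph{feasible} if there are enough such scores. Let $I_\alpha$ be the set of feasible $\Delta$ for
which neither of the following holds:
\begin{align}
S-\Delta\ge4B\ \text{ and }\ K(\psi^\Delta)\le\alpha/2;\qquad\quad
\Delta-S\ge4B\ \text{ and }\ K(-\psi^\Delta)\le\alpha/2. \label{ci}
\end{align}

\begin{thm}\label{thm:ci}
The set $I_\alpha$ consists of consecutive integers. For every $\alpha\in(0,1)$, every $n$, all
$\pi_i\in(0,1)$ and $m_i\in[0,1]$, and all binary potential outcomes,
$P(\Delta_0\in I_\alpha)\ge1-\alpha$.
\end{thm}

The conditions involving $4B$ remove the restriction on the level, and are immaterial when
$B/\sqrt V$ is small and $|\Delta|$ is small relative to $V$. Applying Theorem~\ref{thm:wald} to
$\psi^\Delta$ shows that, up to an error of $2B/\sqrt{V(\Delta)}$ in each $p$-value, the tests in
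\eqref{ci} are Wald tests with variance
\[
V(\Delta)=\sum_i(\psi_i^\Delta)^2=V+|\Delta|-2\sum_{i\text{ shifted}}|\psi_i| .
\]
We have $|V(\Delta)-V|\le2B|\Delta|$, so nothing is lost to first order for local effects. For a
fixed nonzero effect, $V(\Delta)$ can be larger or smaller than the usual estimate
$\sum_i(\psi_i-\Delta/n)^2$. When $\pi_i=m_i=1/2$, it equals $n-|\Delta|$, whereas the usual
estimate at $\Delta=S$ is $n-\Delta^2/n$.

\subsection{Handling Other Designs and Working Models}
\subsubsection{Several arms, fitted predictions and uncertain probabilities}
Suppose that units are assigned independently among several arms, and that arms $1$ and $0$ have
probabilities $\pi_{i1},\pi_{i0}>0$. The score
\[
\psi_i=\Big\{\frac{\mathbf 1(A_i=1)}{\pi_{i1}}-\frac{\mathbf 1(A_i=0)}{\pi_{i0}}\Big\}(Y_i-m_i)
\]
again satisfies \eqref{sign}. Theorems~\ref{thm:valid}--\ref{thm:ci} hold with
$\min(\pi_{i0},\pi_{i1})$ in the denominator of $B$.

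Predictions fitted to the experimental data are not covered directly. Suppose, however, that a
data-dependent set contains some nonrandom vector of predictions with probability at least
$1-\gamma$. By the argument of \citet{bergerboos}, rejecting when the supremum of $K$ over that set
is at most $\alpha-\gamma$ has level $\alpha$, for $\gamma\le\alpha\le\alpha_0$. Similarly, if each
$\pi_i$ is known only to lie in a closed subinterval of $(0,1)$, we may maximize $B$ and minimize
each $\psi_i$ over these intervals. The resulting test is valid because $K$ is nonincreasing in each
score.

\subsubsection{Exchangeable assignment}
Now let $A=(A_1,\dots,A_n)$ be exchangeable, but not necessarily independent, with $P(A_i=1)=\rho$.
The randomization $p$-value based on the centered Horvitz--Thompson statistic is
\begin{align}
p_F=P_{A'}\Big\{\sum_iA_i'(2Y_i-1)\ge\sum_iA_i(2Y_i-1)\Big\}, \label{frt}
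\end{align}
where $A'$ is a new draw from the design and the observed outcomes are held fixed. Theorem 2.4 of
\citet{sdt} states that $P(p_F\le\alpha)\le2\alpha$ under \eqref{null} for every exchangeable
design. Knowing $\rho$ does not improve this bound.

\begin{thm}\label{thm:two}
Let $\rho\in(0,1)$ and $0<\alpha\le\min(\rho,1-\rho)$. The supremum of $P(p_F\le\alpha)$ over all
$n$, all exchangeable designs with treatment probability $\rho$, and all binary potential outcomes
with $\Delta_0=0$ equals $2\alpha$.
\end{thm}

The designs in the proof are mixtures of completely randomized designs. Any smaller constant must
therefore use more about the design than exchangeability and $\rho$, even when $\rho=1/2$.

\section{Numerical Illustration}\label{sec:num}
The following values are calculated from closed forms.

\subsection{Setting 1: Rare events with unequal allocation}
Take $\pi_i=3/4$ and $m_i=0$, so that $B=4$. Suppose that four units have the event under both arms
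and that no other unit can have it. With probability $(3/4)^4=0.316$, all four are treated. Then
$S/\sqrt V=2$, and the Wald test rejects a true null at one-sided level $0.025$. For the same data,
$K(\psi)=(3/4)^4$.

Next consider two strata with probabilities $1/2$ and $3/4$, again with $m_i=0$. Suppose that there
are eight and nine treated events in the two strata, and a single control event, in the second
stratum. The nonzero scores are $2$ (eight times), $4/3$ (nine times) and $-4$. Hence
\[
K(\psi)=\Big(\frac23\Big)^8\Big(\frac34\Big)^9\Big(1+\frac83+\frac94\Big)=\frac{71}{4096}=0.017 .
\]
By Theorem~\ref{thm:valid}, this rejects \eqref{null} at level $0.025$ with no assumption on the
individual effects.

\subsection{Setting 2: Large samples}
Table~\ref{tab} compares three ways of calibrating the same asymptotically normal statistic. A
critical value $t$ requires a sample size proportional to $(t+0.842)^2$ for $80\%$ power against a
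local alternative. The first row follows from Theorem~\ref{thm:wald}.

\begin{table}[h]
\caption{\label{tab} Limiting critical values at one-sided level $0.025$.}
\centering
\begin{tabular}{c|c|c}
\hline
\textbf{Calibration} & \textbf{Critical value} & \textbf{Relative sample size}\\
\hline
Proposed test & 1.960 & 1.00\\
Doubled $p$-value & 2.241 & 1.21\\
Exponential bound with the same variance & 2.716 & 1.61\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}
For binary outcomes and independent assignment, Neyman's null can be tested with a finite-sample
guarantee and with the local power of the covariate-adjusted Wald test. Neither balance nor a correct
working model is needed for the guarantee. Under exchangeability alone, the randomization test can
reject twice as often as its level.

The validity argument belongs to a family of comparisons going back to \citet{hoeffding}, in which
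unequal means make a tail probability smaller. Majorization inequalities for weighted sums of gamma
variables, and their dependence on the location of a mode, appear in \citet{bock} and
\citet{szekely}. Our Lemma~\ref{lem:mode} is a continuous analog of the mode bound of
\citet{darroch}. We prove the versions we need, which allow coefficients of both signs. The new step
is to combine such a comparison with the sign property \eqref{sign} and the pairing of units.

Three cases are not settled here. First, Theorem~\ref{thm:two} concerns the whole exchangeable class,
and does not determine the constant for the randomization test \eqref{frt} under a particular design,
such as complete randomization with unequal arms. Second, we have not optimized $\alpha_0$, and do
not know whether Theorem~\ref{thm:valid} holds for all levels up to $1/2$. Third, the pairing uses
the fact that all nonzero effects have the same magnitude, so it does not extend as it stands to
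general bounded outcomes.

\section*{Supplementary Materials}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

\subsection{Preliminaries}
We use the following theorem of \citet{vt}; see also Theorem 2.1 of \citet{ming}.

\begin{vt}
Let $X_1,\dots,X_r$ be independent and nonnegative, with $E(X_i)\le1$ for each $i$. Let
$k(x)=P\{\sum_i(x_i-1)E_i\le E_0\}$. Then $P\{k(X)\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.
\end{vt}

Taking $X_i=1+Z_i/B$ gives the form we need. If $Z_1,\dots,Z_r$ are independent, with $Z_i\ge-B$ and
$E(Z_i)\le0$, then
\begin{align}
P\{K(Z)\le\alpha\}\le\alpha. \label{vtB}
\end{align}

An \emph{exponential sum} is a variable $G=\sum_ig_iE_i$ with finitely many real coefficients, not
all zero. We write $F_G$ and $f_G$ for its distribution function and density, and $\bar G=\sum_ig_i$
for its mean. In an expression such as $G+aE+bE'$, the variables $E,E'$ are new independent standard
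exponentials. We use four standard facts.

\begin{enumerate}
\item[(F1)] The density $f_G$ is log-concave, being a convolution of log-concave densities. It is
positive everywhere if $G$ has coefficients of both signs. If $r\ge2$ coefficients are nonzero, it
has $r-2$ continuous derivatives, since the characteristic function is $O(|t|^{-r})$.
\item[(F2)] With $D=d/dt$, we have $F_G=(1+aD)F_{G+aE}$ for every real $a$. This follows from the
characteristic function $(1-iat)^{-1}$ of $aE$. It holds in the sense of distributions, and
pointwise whenever both sides are continuous.
\item[(F3)] If $G$ has a coefficient $-B$ and at least one other nonzero coefficient, then
$Bf_G\le F_G$. Indeed, by (F2), $F_G-Bf_G$ is the distribution function of the sum without that term.
\item[(F4)] $F_G(\bar G)\ge1/e$. This is Gr\"unbaum's inequality, which holds for every log-concave
density on the line \citep[Lemma 5.4]{lovasz}.
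\end{enumerate}

\subsection{Two comparison lemmas}

\begin{lem}\label{lem:mode}
Let $U$ be an exponential sum with all coefficients at most $B$ and at least one negative
coefficient. If $\bar U\ge B$, then $f_U'(0)\ge0$.
\end{lem}

\begin{proof}
Let $g_*\in(0,B]$ be the largest coefficient, and write $U=G+g_*E$. Then $\bar G\ge0$. Since $G$ has
a negative coefficient, it also has a positive one. Let $g_1,\dots,g_r$ be its nonzero coefficients,
and let $f_i$ be the density of $G+g_iE$. By (F1), $f_G$ is continuous and positive, and $f_U$ and
each $f_i$ are positive and continuously differentiable.

A size-biased standard exponential is a sum of two independent standard exponentials. Hence
$E\{E_i\,u(G)\}=E\{u(G+g_iE)\}$ for bounded measurable $u$, and so
$tf_G(t)=\sum_ig_if_i(t)$ for all $t$. By (F2), $f_i=f_G-g_if_i'$. Substituting at $t=0$ gives
\[
\sum_ig_i^2f_i'(0)=\bar G\,f_G(0)\ge0 .
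\]
Fix an index $i$ with $f_i'(0)\ge0$.

Let $H=G+g_iE+g_*E'$ and $\lambda=f_H'/f_H$, which is nonincreasing by log-concavity. By (F2),
$f_i=(1+g_*\lambda)f_H$ and $f_U=(1+g_i\lambda)f_H$. In particular $1+g_*\lambda>0$, and
\[
\frac{f_U}{f_i}=\frac{1+g_i\lambda}{1+g_*\lambda}.
\]
Since $g_i\le g_*$, the right side is a nonincreasing function of $\lambda$, and therefore a
nondecreasing function of $t$. It follows that $f_U'(0)/f_U(0)\ge f_i'(0)/f_i(0)\ge0$.
\end{proof}

A \emph{transfer} replaces two entries $a,b$ of a vector by entries $a',b'$ that lie between $a$ and
$b$ and have the same sum. In that case $a'b'\ge ab$. A \emph{cancellation} is the transfer that
replaces $a\ge0\ge b$ by $a+b$ and $0$. Transfers preserve the sum of the entries and map $[-B,B]^n$
into itself.

\begin{lem}\label{lem:transfer}
Let $c'$ be obtained from $c\in[-B,B]^n$ by a transfer. Then $K(c')\le K(c)$ in each of the following
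cases:
\begin{enumerate}
\item[(i)] $\sum_ic_i\ge4B$;
\item[(ii)] the transfer is a cancellation and $K(c)\le\alpha_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii) we may assume $a>0>b$, since otherwise the entries are only permuted. Let
\[
W=\sum_ic_iE_i-BE_0,\qquad W'=\sum_ic_i'E_i-BE_0,\qquad U=W+a'E+b'E' .
\]
Then $K(c)=F_W(0)$ and $K(c')=F_{W'}(0)$, and $U$ has the same law as $W'+aE+bE'$. In both cases $W$
and $U$ have at least three nonzero coefficients, of both signs. So $f_W$ and $f_U$ are positive and
continuously differentiable. By (F2),
\[
F_W=(1+a'D)(1+b'D)F_U,\qquad F_{W'}=(1+aD)(1+bD)F_U .
\]
Subtracting and using $a+b=a'+b'$, we obtain
\begin{align}
K(c)-K(c')=(a'b'-ab)\,f_U'(0). \label{identity}
\end{align}
It remains to prove that $f_U'(0)\ge0$.

In case (i), $\bar U=\sum_ic_i-B+a'+b'\ge B$, so Lemma~\ref{lem:mode} applies.

In case (ii), $U=W+dE$ with $d=a+b\in(-B,B)$. Suppose that $f_U'(0)<0$. Then $\bar U<B$ by
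Lemma~\ref{lem:mode}, and $f_U$ is nonincreasing on $[0,\infty)$ by log-concavity. With (F4), this
gives
\begin{align}
\frac1e\le F_U(\bar U)<F_U(B)\le F_U(0)+Bf_U(0). \label{grun}
\end{align}
By (F2),
\[
K(c)=F_U(0)+d\,f_U(0),\qquad f_W(0)=f_U(0)+d\,f_U'(0).
\]
If $d\ge0$, the first identity and (F3) give $Bf_U(0)\le F_U(0)\le K(c)$. If $d<0$, the second
identity and (F3) give $Bf_U(0)\le Bf_W(0)\le K(c)$, and the first then gives $F_U(0)\le2K(c)$. For
either sign of $d$, \eqref{grun} implies $1/e<3K(c)$. This contradicts $K(c)\le\alpha_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}
Under \eqref{null}, there are at least as many harmed units as helped units. Pair each helped unit
with a distinct harmed unit, by a rule that depends only on the potential outcomes. Let $Z$ be the
vector with one entry $\psi_i+\psi_j$ for each pair $(i,j)$ and one entry $\psi_i$ for each unpaired
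unit.

The entries of $Z$ are independent, because they depend on disjoint sets of assignments. By
\eqref{sign}, an entry from a pair has mean zero and lies in $[-B,B]$. An unpaired unit is not
helped, so its score has nonpositive mean. Thus \eqref{vtB} applies to $Z$.

By \eqref{sign} again, for every assignment, $Z$ is obtained from $\psi$ by one cancellation for each
pair, followed by deletion of zeros. Suppose that $K(\psi)\le\alpha\le\alpha_0$. By
Lemma~\ref{lem:transfer}(ii), the first cancellation does not increase $K$. The hypothesis of the
lemma therefore still holds, and by induction $K(Z)\le K(\psi)$. Hence
\[
P\{K(\psi)\le\alpha\}\le P\{K(Z)\le\alpha\}\le\alpha. \tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:wald}}
We may assume $B\le\sqrt V$, since otherwise the bound exceeds one. For fixed $\psi$, the variable
$\sum_i\psi_iE_i-BE_0$ has mean $S-B$ and variance $\sigma^2=V+B^2$. The third absolute central
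moments of its terms sum to at most $(12/e-2)B\sigma^2$. The Berry--Esseen inequality for independent
summands, with constant $0.56$ \citep{shevtsova}, gives
\[
\big|K(\psi)-\Phi\{-(S-B)/\sigma\}\big|\le1.36\,B/\sigma .
\]
Since $\Phi'\le0.4$, replacing $S-B$ by $S$ changes the normal term by at most $0.4B/\sigma$. Since
$|u|\Phi'(u)\le1/4$, replacing $\sigma$ by $\sqrt V$ then changes it by at most
$\frac14\log(\sigma/\sqrt V)\le B^2/(8V)\le B/(8\sqrt V)$. The three errors sum to less than
$2B/\sqrt V$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ci}}
The feasible values of $\Delta$ are consecutive, and each entry of $\psi^\Delta$ is nonincreasing in
$\Delta$. So among feasible values, the first condition in \eqref{ci} holds on an initial segment and
the second on a final segment. This proves the first claim.

For coverage, assume $\Delta_0\ge0$. The other case is the same with the signs of the scores
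reversed. Pair each harmed unit with a distinct helped unit, and let $J$ be the set of the $\Delta_0$
remaining helped units. These choices depend only on the potential outcomes. Units in $J$ have
nonnegative scores, so $\Delta_0$ is always feasible. Let $Z$ have entries $\psi_i+\psi_j$ for the
pairs, $\psi_i-1$ for $i\in J$, and $\psi_i$ for the units with $\tau_i=0$. These entries are
independent and have mean zero. They lie in $[-B,B]$ by \eqref{sign} and $B\ge1$, as do the entries
of $\psi^{\Delta_0}$.

Let $J^*$ be the set of units shifted in $\psi^{\Delta_0}$. Match $J^*\setminus J$ with
$J\setminus J^*$ in any way. For matched units $i\in J^*\setminus J$ and $j\in J\setminus J^*$, we
have $\psi_i\le\psi_j$, because $\psi_j$ is nonnegative and was not selected among the smallest. Thus
replacing $(\psi_i-1,\psi_j)$ by $(\psi_i,\psi_j-1)$ is a transfer. These transfers move the shifts
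from $J^*$ to $J$. A cancellation within each pair then produces $Z$, apart from zero entries.

Every vector in this sequence has sum $S-\Delta_0$. If $S-\Delta_0\ge4B$,
Lemma~\ref{lem:transfer}(i) gives $K(Z)\le K(\psi^{\Delta_0})$. If $\Delta_0-S\ge4B$, the same lemma
applied to the negated vectors gives $K(-Z)\le K(-\psi^{\Delta_0})$. By \eqref{vtB},
\[
P(\Delta_0\notin I_\alpha)\le P\{K(Z)\le\alpha/2\}+P\{K(-Z)\le\alpha/2\}\le\alpha. \tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:two}}
The upper bound is Theorem 2.4 of \citet{sdt}. Replacing $A_i$ by $1-A_i$ and $Y_i(a)$ by
$1-Y_i(1-a)$ preserves $\Delta_0$ and $p_F$, and changes $\rho$ to $1-\rho$. So for the lower bound
we may assume $\rho\le1/2$. Fix $0<\beta<2\alpha$, and let $n\to\infty$ through even integers.

\emph{The potential outcomes.} Let $q=2\lceil n^{2/3}\rceil$ units have $Y_i(0)=Y_i(1)=1$. Let half
of the other units be helped and half be harmed. Then $\Delta_0=0$.

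\emph{The design.} Draw a number $N$, and treat a uniformly random set of $N$ units. Let $N=n/2$ with
probability $\beta$. For the treatment probability to be $\rho$, the conditional mean of $N/n$ on the
remaining event must equal
\[
\nu=\frac{\rho-\beta/2}{1-\beta}\in(0,1/2].
\]
Put $k=n/2-\lceil n^{11/12}\rceil$. If $\nu\le k/n$, obtain this mean by mixing $N=0$ and $N=k$.
Otherwise mix $N=k$ and $N=n$. Since $k/n\to1/2$ and $\nu\le1/2$, we have $P(N=n)\to0$ in either
case.

\emph{The observed statistic.} Condition on $N=n/2$. Let $T_0$, $T_+$ and $T_-$ count the treated
units that are unaffected, helped and harmed. With $s_i=2Y_i-1$,
\[
G:=\sum_iA_is_i=T_0+T_+-T_-,\qquad \Sigma:=\sum_is_i=q+2(T_+-T_-).
\]
By Chebyshev's inequality, $T_+-T_-=O_p(n^{1/2})$ and $T_0-q/2=O_p(n^{1/3})$. Therefore
\begin{align}
\Sigma=q\{1+o_p(1)\},\qquad G-\Sigma/2=O_p(n^{1/3}). \label{obs}
\end{align}

\emph{The reference distribution.} Hold $s$ fixed, and let $G'=\sum_iA_i's_i$ for a new assignment
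with $N'$ treated units. Given $N'$, the variable $G'$ has mean $N'\Sigma/n$ and variance at most $n$.

If $N'=n/2$, then $G'$ is an affine function of a hypergeometric variable. Since $\Sigma/n\to0$ in
probability, its variance is asymptotic to $n/4$, and it is asymptotically normal \citep{hajek}. By
\eqref{obs}, $P(G'\ge G\mid N'=n/2)\to1/2$ in probability.

If $N'\in\{0,k\}$, then \eqref{obs} shows that $G-N'\Sigma/n\ge n^{7/12}$ with probability tending
to one. On that event, Chebyshev's inequality gives $P(G'\ge G\mid N')\le n^{-1/6}$.

Since $P(N'=n)\to0$, we conclude that $p_F\to\beta/2<\alpha$ in probability, conditionally on
$N=n/2$. Hence $\liminf_nP(p_F\le\alpha)\ge\beta$. Letting $\beta$ increase to $2\alpha$ completes
the proof. \hfill$\square$

\end{document}
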